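\documentclass{article}
\usepackage{hyperref}
\usepackage{amssymb,amsmath}

\title{A short proof that half of the leapfrog fullerene graphs have exponentially many Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\ep}{\hfill $\square$}

\begin{document}

\maketitle

\begin{abstract}
Fullerene graphs are the 3-connected cubic planar graphs in which every face has size 5 or 6. The leapfrog of such a graph is obtained by passing to the dual and truncating it. Kardo\v s and Mockov\v ciakov\'a showed that the leapfrog of a fullerene graph on $4k-2$ vertices has at least $2^k$ Hamilton cycles. We give a short proof, which also allows any faces of size at most 7. Tutte's theorem on perfect matchings yields one spanning cactus of triangles in the dual, and a parity argument turns one cactus into $2^k$.
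\end{abstract}

\section{Introduction}

Contrary to a conjecture of Tait, a 3-connected cubic planar graph need not be hamiltonian, as Tutte showed in 1946. Barnette and Goodey expected that no counterexample has all its faces of size at most 6, and Kardo\v s \cite{kardos} confirmed this with the help of a computer. His result covers the \emph{fullerene graphs}, the 3-connected cubic planar graphs whose faces are pentagons and hexagons.

Much more is known for leapfrog fullerene graphs. The \emph{leapfrog} $L(G)$ of a 3-connected cubic planar graph $G$ is the truncation of its dual $G^*$. It has three times as many vertices as $G$, and it is a fullerene graph whenever $G$ is.

Maru\v si\v c \cite{mar} found a Hamilton cycle in $L(G)$ for every fullerene graph $G$ on $4k-2$ vertices. He built it from a \emph{stable-tree decomposition} of $G$, that is, a stable set whose removal leaves a tree. Such a set exists by theorems of Payan and Sakarovitch \cite{PS} and Do\v sli\'c \cite{doslic}. The single cycle was later replaced by exponentially many.

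\begin{theorem}[Kardo\v s and Mockov\v ciakov\'a, 2019 \cite{KM}]
If $G$ is a fullerene graph on $4k-2$ vertices, then $L(G)$ has at least $2^k$ Hamilton cycles.
\label{th:KM}
\end{theorem}

The proof in \cite{KM} colors $G$ along a special ear decomposition, with rules depending on the length of each ear and on the way it is attached. Some vertices get recolored, so the outcomes have to be shown distinct. The last hexagon needs its own case analysis and a second, improper kind of decomposition.

We avoid all of this by treating existence and counting separately. Each takes one short induction in which a triangle of $G^*$ is contracted. Nothing is taken as known from \cite{KM}, \cite{mar}, \cite{PS} or \cite{doslic}. Apart from basic facts on plane graphs, we rely only on

\begin{theorem}[Tutte, 1947 \cite{tutte}]
A graph has a perfect matching if and only if, for every set $S$ of its vertices, deleting $S$ leaves at most $|S|$ components of odd order.
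\label{th:tutte}
\end{theorem}

Several of our steps have precedents. Lemma \ref{l:ham} is the construction of Glover and Maru\v si\v c \cite{GM,mar} in dual form. Lemma \ref{l:fc} follows Sumner's argument for graphs without large induced stars \cite{sumner}. For duals of cubic graphs, the statement of Claim \ref{c:one} follows from the work of Kir\'aly and Kisfaludi-Bak on dual-critical graphs \cite{KK}, who credit Faller and Gy\H ori for the link with stable sets. We prove it directly, using odd ears in the manner of Lov\'asz \cite{lovasz}. Leaves and contractions of cacti are standard tools, see Goodall and de Mier \cite{GdM}. Finally, Claim \ref{c:many} is a close relative of Chapuy's result that a cubic one-face map of genus $k$ has $2^kk!$ opening sequences \cite{chapuy}, although its proof is different.

We obtain Theorem \ref{th:KM} in the following more general form.

\begin{theorem}
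Let $G$ be a 3-connected cubic planar graph on $4k-2$ vertices whose faces have size at most $7$. Then $L(G)$ has at least $2^k$ Hamilton cycles.
\label{th:main}
\end{theorem}

\section{Preliminaries}

We need a class of graphs that contains the triangulations and is closed under contraction. A \emph{weak triangulation} is a connected plane graph, with loops and parallel edges allowed, in which every facial walk has length at most 3. A \emph{triangle} is a face incident to three distinct vertices. Different faces count as different triangles, even if they have the same vertices.

For a triangle $t$ of a weak triangulation $T$, let $T/t$ arise by contracting two edges of $t$, so that the three vertices of $t$ become one. All faces survive and none gets longer, so $T/t$ is a weak triangulation. Its triangles are the triangles of $T$ that share at most one vertex with $t$.

Let $T$ have $2k+1$ vertices. A \emph{cactus} of $T$ is a set of $k$ triangles whose edges connect all the vertices of $T$. For $k=0$, the empty set is a cactus. Start from $2k+1$ isolated vertices and insert the triangles of a cactus one at a time. The number of components drops by $2k$ in total, and by at most 2 in each step. Hence:
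\begin{itemize}
\item[(i)] In whatever order the triangles of a cactus are inserted, each one joins three different components. In particular, no two of them share two vertices.
\end{itemize}
Together with the description of the triangles of $T/t$, this gives:
\begin{itemize}
\item[(ii)] The map $W\mapsto W\setminus\{t\}$ is a bijection from the cacti of $T$ containing $t$ to the cacti of $T/t$.
\end{itemize}

The cacti of $G^*$ correspond to the stable-tree decompositions of $G$, but it is just as easy to pass to Hamilton cycles directly.

\begin{lemma}
Let $T$ be a simple 3-connected plane triangulation of odd order. Then the truncation $H$ of $T$ has at least as many Hamilton cycles as $T$ has cacti.
\label{l:ham}
\end{lemma}

Proof. Truncation replaces each vertex $v$ by a cycle $C_v$, and these cycles form a 2-factor of $H$. A triangle $t=abc$ becomes a hexagon $Q_t$, on which the three edges of $t$ alternate with one edge from each of $C_a$, $C_b$, $C_c$. Edge-disjoint triangles give vertex-disjoint hexagons.

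Given a cactus $W$, take its triangles $t$ one at a time, and replace the current 2-factor by its symmetric difference with $Q_t$. The cycles of the 2-factor merge just as the components in (i) do: each step removes an edge from each of three different cycles, and links the three resulting paths into one cycle. We therefore end with a Hamilton cycle. It determines $W$, since an edge of $C_v$ lies on exactly one hexagon $Q_t$, and is removed if and only if $t\in W$. \ep

\bigskip
A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. The next lemma is the only place where the face sizes of $G$ matter.

\begin{lemma}
Let $T$ be a simple 3-connected plane triangulation of odd order with maximum degree at most $7$. Then $T$ is factor-critical.
\label{l:fc}
\end{lemma}

Proof. Suppose that $T-v$ has no perfect matching. By Theorem \ref{th:tutte}, deleting some set $S_0$ from $T-v$ leaves more than $|S_0|$ odd components. As $T-v$ has even order, there are at least $|S_0|+2$ of them. So for $S=S_0\cup\{v\}$, the graph $T-S$ has $c>|S|\ge 1$ components.

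Each component has at least three neighbors in $S$, by 3-connectivity. Each vertex of $S$ is adjacent to at most three components, because its neighbors lie on a cycle of length at most 7, which has no stable set of size four. Thus $3c\le 3|S|$, a contradiction. \ep

\begin{lemma}
Let $T$ be a factor-critical graph, $X$ a set of vertices, and $M$ a perfect matching of $T-X$. Then from every vertex $v\notin X$ there is a path $P_v$ of even length that meets $X$ exactly in its last vertex, and whose first, third, fifth, \dots\ edges belong to $M$.
\label{l:path}
\end{lemma}

Proof. Let $N$ be a perfect matching of $T-v$. The component of $v$ in the symmetric difference $M\triangle N$ is an alternating path, which starts at $v$ with an edge of $M$. Its inner vertices are covered by $M$, so they are not in $X$. Its last vertex is covered by only one of the two matchings, necessarily $N$, so it lies in $X$ and is reached by an edge of $N$. \ep

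\section{Results}

The plan is to find one cactus in $G^*$, and then to show that each of its $k$ triangles accounts for a factor of two.

\medskip
Proof of Theorem \ref{th:main}. We first establish two claims about arbitrary weak triangulations.

\begin{claim}
Every factor-critical weak triangulation $T$ has a cactus.
\label{c:one}
\end{claim}

Proof. We use induction on the order of $T$, the case of one vertex being trivial. Call a cycle $C$ \emph{central} if it has odd length at least 3 and $T-V(C)$ has a perfect matching. Central cycles exist: take an edge $uv$ with $u\ne v$, apply Lemma \ref{l:path} with $X=\{u\}$, and close $P_v$ by the edge $uv$.

Choose a central cycle $C$ with the fewest faces inside. From now on let $X=V(C)$, let $M$ be a perfect matching of $T-X$, and let $P_v$ be the corresponding paths from Lemma \ref{l:path}. We show that $C$ bounds a triangle.

Suppose that an edge $uv$ with $u\in X$ and $v\neq u$ lies inside $C$. Let $P$ be this edge, followed by $P_v$ if $v\notin X$. Then $P$ has odd length, it lies inside $C$ except for its ends, and $M$ matches its inner vertices with each other. The ends of $P$ divide $C$ into an arc $A$ of even length and an arc $B$ of odd length; if the ends coincide, $A$ is a single vertex and $B$ is all of $C$. The odd cycle $P\cup A$ is central, since the inner vertices of $B$ can be matched along $B$, and the vertices not on $C\cup P$ are matched by $M$. It has fewer faces inside than $C$, a contradiction.

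Now let $e=xy$ be an edge of $C$, and let $t$ be the face on its inner side. After traversing $e$, the facial walk of $t$ returns from $y$ to $x$ along at most two other edges. Each of them is incident to $x$ or $y$, so by the previous paragraph it is a loop or an edge of $C$. The walk must therefore return along the path $C-e$, which has at least two edges. Hence $t$ is a triangle bounded by $C$.

The graph $T/t$ is factor-critical. Indeed, if the contracted vertex is deleted, then $M$ is a perfect matching of the rest, and if another vertex $v$ is deleted, then $M\triangle E(P_v)$ is one. By induction $T/t$ has a cactus, and by (ii) so does $T$. \ep

\begin{claim}
If a weak triangulation $T$ on $2k+1$ vertices has a cactus, then it has at least $2^k$ cacti.
\label{c:many}
\end{claim}

Proof. We use induction on $k$, the case $k=0$ being trivial. Let $W$ be a cactus. Starting from one vertex, insert the triangles of $W$ so that each meets the part already built. By (i), each brings two new vertices. Let $t$ be the last triangle and let $b,c$ be its new vertices, so that $W\setminus\{t\}$ connects all the vertices other than $b$ and $c$.

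The number of triangles containing both $b$ and $c$ is even. Indeed, the facial walks together traverse every edge between $b$ and $c$ twice. A triangle containing $b$ and $c$ accounts for one such traversal, and any other face for none or two. So there is a triangle $t'\ne t$ containing $b$ and $c$, and $(W\setminus\{t\})\cup\{t'\}$ is a cactus too.

By (ii), both $T/t$ and $T/t'$ have a cactus, so by induction each has at least $2^{k-1}$. By (ii) again, at least $2^{k-1}$ cacti of $T$ contain $t$, and at least $2^{k-1}$ contain $t'$. By (i), no cactus contains both. \ep

\bigskip
By Euler's formula, $G$ has $2k+1$ faces. Its dual $G^*$ is thus a simple 3-connected plane triangulation on $2k+1$ vertices, with maximum degree at most 7. It is factor-critical by Lemma \ref{l:fc}, so it has at least $2^k$ cacti by Claims \ref{c:one} and \ref{c:many}. By Lemma \ref{l:ham}, its truncation $L(G)$ has at least $2^k$ Hamilton cycles. \ep

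\section{Concluding remarks}

The proof gives $2^k$ Hamilton cycles in $L(G)$ for every 3-connected cubic planar graph $G$ on $4k-2$ vertices with a factor-critical dual. This includes the case where $G^*$ is 4-connected, whatever the face sizes of $G$. Indeed, in the proof of Lemma \ref{l:fc}, the adjacencies between $S$ and the $c$ components form a simple bipartite planar graph. If each component has at least four neighbors in $S$, then $4c\le 2(c+|S|)-4$, which again contradicts $c>|S|$.

Without such an assumption, a cactus may fail to exist once faces of size 8 are allowed. The truncated triangular prism has 18 vertices, so $k=5$, and its faces have sizes 3, 6 and 8. Its dual has six pairwise non-adjacent vertices of degree 3, and five triangles cannot cover them.

A cactus requires an odd number of vertices, so the argument does not apply to the leapfrogs of fullerene graphs on $4k$ vertices. Nor does it settle the question, raised in \cite{KM}, of an exponential lower bound for all fullerene graphs.

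\end{document}
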